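# A short proof of Mazumdar's group testing theorem by greedy reinsertion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazumdar gave a deterministic polynomial-time construction of $O\big(t\frac{\ln N}{\ln t}\ln\frac N\epsilon\big)$ nonadaptive tests that identify $t$ random defectives among $N$ items with probability $1-\epsilon$. We give a self-contained one-page proof that uses no coding theory. The construction repeatedly removes the item that overlaps the others most and puts it back greedily. For a uniformly random $t$-set it gives the stronger bound $9t\ln(N/\epsilon)+6t$, for all $N$, $t$ and $\epsilon$.

## 1. Introduction

A *design* is a list of $M$ subsets of $[N]=\{1,\dots,N\}$, called tests. A test is positive if it meets the unknown set $S$ of defective items. The *cover decoder* outputs every item that lies in no negative test. It never misses a defective. It fails only if there is a *false positive*: an item $i\notin S$ all of whose tests meet $S$.

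As in [6], there are two models.

- **Model 1.** Each item is defective independently with probability $t/N$.
- **Model 2.** $S$ is a uniformly random $t$-subset of $[N]$.

Throughout, $2\le t\le N$, $0<\epsilon<1$ and $L=\ln(N/\epsilon)$. A design on which the cover decoder fails with probability at most $\epsilon$ in Model 2 is called *$(t,\epsilon)$-disjunct*.

### Previous results

The main theorem of Mazumdar [6, Theorems 1 and 5] says that in both models one can construct, in deterministic polynomial time, a design with failure probability at most $\epsilon$ and

$$M=O\Big(t\,\frac{\ln N}{\ln t}\,L\Big).\tag{1}$$

His proof first derives criteria in terms of the minimum and average distance of a constant-weight code. This uses Bernstein's inequality and Hoeffding's theorem on sampling without replacement. It then meets the criteria by applying the Kautz–Singleton map [5] either to the derandomized Gilbert–Varshamov codes of Porat and Rothschild [7] or to algebraic-geometry codes. No range of $\epsilon$ is stated, but the first calculation requires $L<t$ (see [6, §V-C]) and the second requires $L=O(\sqrt t)$.

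Inan, Kairouz, Wootters and Özgür [3] later showed that Reed–Solomon codes give vanishing error in Model 2 with $O(t\log N)$ tests when $t=\Omega(\log^2N)$. They left smaller $t$ open. Their proof combines a symmetry lemma with a concentration bound for the roots of a product of random polynomials. Tran and Scarlett [9] recently improved the number of tests to $((\ln2)^{-2}+o(1))\,t\ln N$ in the same regime. Both analyses take $N$ to be a power of the field size. Inan and Özgür [4] treat explicit order-optimal schemes with fast decoding. For vanishing error, the optimal order over all designs is $\min\{N,t\log N\}$ when $t\le N/2$ [1].

### What is new

**Theorem.** *A deterministic algorithm, running in time polynomial in $N$ and $L$, constructs a design on which the cover decoder fails with probability at most $\epsilon$, with*

*(a) $M\le 9tL+6t$ in Model 2;*

*(b) $M=O\big((t+\ln\frac1\epsilon)\,L\big)$ in Model 1.*

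Part (a) implies (1) for all parameters and removes the factor $\ln N/\ln t$.

Part (b) implies (1) whenever $\ln\frac1\epsilon=O\big(t\frac{\ln N}{\ln t}\big)$. This includes every $\epsilon\ge N^{-O(1)}$, for every $t$. It also includes the whole range covered by the proofs in [6], and there it again gives $O(tL)$. Some restriction on $\epsilon$ is unavoidable in Model 1: Section 3.1 shows that (1) is false without one.

The main contribution is the proof, all of which is in Section 2. It uses the pigeonhole principle, Markov's inequality and Maclaurin's inequality, which we prove. It needs no finite fields, no minimum distance and no imported construction. In fact the disjunct matrices of [7] become a corollary: taking $\epsilon=\frac12\binom Nt^{-1}$ in (a) gives $O(t^2\log N)$ tests that succeed on every $t$-set. I know of no earlier deterministic polynomial-time construction with $O(tL)$ tests for all $N,t,\epsilon$.

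Our design is explicit in the sense of [6], that is, constructible in deterministic polynomial time. It is slower to build than the designs of [3, 7, 9], and its constant is worse than that of [9].

**Credit for ideas.** The arrangement of tests in blocks comes from [5]. Bounding a cover by a sum of pairwise overlaps comes from [5, 6]. Sums of $2^{\text{overlap}}$, kept small by choosing one element per block, appear in the *weak designs* of Raz, Reingold and Vadhan [8]. A weak design controls the overlaps of each set with the earlier sets only. We need control of the overlaps with all other sets, and obtain it by a standard local-search potential argument.

## 2. The proof

For $i\ne j$, let $a_{ij}$ be the number of tests containing both $i$ and $j$. Put $a_{ii}=0$. The *load* of item $i$ is

$$F_i=\frac1N\sum_{j=1}^N2^{a_{ij}}.$$

**Lemma 1.** *Given positive integers $N,q,w$, one can construct in deterministic time polynomial in $N,q,w$ a design with $qw$ tests in which every item lies in exactly $w$ tests and has load at most $(1+1/q)^{w+1}$.*

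*Proof.* Put $\beta=1+1/q$. Split the tests into $w$ blocks of $q$ tests, and place each item in one arbitrary test of each block. While some load exceeds $\beta^{w+1}$, repeat this step:

> Remove an item $i$ of largest load from all its tests. Put it back one block at a time, each time into the test that raises its load least.

After the removal, the load of $i$ is $1$. Joining a test $T$ doubles the terms with $j\in T$, so it raises the load by $\frac1N\sum_{j\in T}2^{a_{ij}}$. The $q$ tests of a block are disjoint, so the smallest raise is at most $1/q$ of the current load. Hence the loads $F_i$ before the step and $F_i'$ after it satisfy

$$F_i'\le\beta^w<F_i/\beta .$$

Only the overlaps $a_{ij}=a_{ji}$ involving $i$ have changed. The total load $\Phi=\sum_jF_j$ therefore falls by

$$2(F_i-F_i')>\frac{2F_i}{q+1}\ge\frac{F_i}{q}\ge\frac{\Phi}{qN}.$$

So each step multiplies $\Phi$ by at most $e^{-1/(qN)}$. Since always $N\le\Phi\le2^wN$, the process stops within $qNw$ steps. Each step takes polynomial time, as the numbers $NF_j$ are integers no larger than $2^wN$. ∎

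**Lemma 2 (Maclaurin's inequality).** *If $x_1,\dots,x_N\ge0$ have mean $m$ and $S$ is a uniformly random $s$-subset of $[N]$, then $\mathbb E\prod_{j\in S}x_j\le m^s$.*

*Proof.* If not all entries equal $m$, choose $x_a<m<x_b$ and replace them by $m$ and $x_a+x_b-m$. This keeps their sum and raises their product by $(m-x_a)(x_b-m)$. The expectation has the form $A+B(x_a+x_b)+Cx_ax_b$, where $A,B,C\ge0$ depend only on the other entries, so it does not decrease. After at most $N$ replacements all entries equal $m$. ∎

**Proof of the Theorem.** For an integer $k\ge1$, take the design of Lemma 1 with

$$q=3k,\qquad w=\lceil3L\rceil+1 .$$

It has at most $9kL+6k$ tests. Let $S$ be a uniformly random $s$-set, where $s\le k$.

If $i$ is a false positive, each of its $w$ tests contains a member of $S$, so $\sum_{j\in S}a_{ij}\ge w$. By Markov's inequality and the two lemmas,

$$\Pr(i\text{ is a false positive})\le2^{-w}\,\mathbb E\prod_{j\in S}2^{a_{ij}}\le2^{-w}F_i^{\,s}\le2^{-w}e^{(w+1)/3}.\tag{2}$$

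Since $2>e^{2/3}$, this is at most $e^{-(w-1)/3}\le\epsilon/N$. Summing over $i$, the decoder fails with probability at most $\epsilon$. Taking $k=t$ proves (a).

For (b), take $k=\lceil\log_2(e^t/\epsilon)\rceil=O(t+\ln\frac1\epsilon)$, and build the design with $\epsilon/2$ in place of $\epsilon$. In Model 1,

$$\Pr(|S|>k)\le2^{-k-1}\,\mathbb E\,2^{|S|}=2^{-k-1}(1+t/N)^N\le\epsilon/2 .$$

Conditioned on $|S|=s\le k$, the set $S$ is a uniformly random $s$-set, so the decoder fails with probability at most $\epsilon/2$. The total failure probability is at most $\epsilon$. ∎

If $qw\ge N$, one can test the items individually instead. The construction time is then polynomial in $N$ alone.

## 3. Complements

Nothing in this section is needed for the Theorem. We justify the restriction on $\epsilon$ in Model 1, and then recover two further parts of [6].

### 3.1. In Model 1, bound (1) cannot hold for all $\epsilon$

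**Proposition 3.** *In Model 1, let $t=2$, $N\ge4$ and $\epsilon=N^{-r}$ for an integer $r\ge5$. Any design that some decoder decodes with error probability at most $\epsilon$ has $M\ge\min\{N,\,r(r+1)/2\}$.*

*Proof.* Every set of at most $r$ items has probability at least

$$(2/N)^r(1-2/N)^N\ge(2/N)^r/16>\epsilon .$$

So no two such sets give the same outcomes. The design therefore has property $P_r$: for no item $i$ is there a set of fewer than $r$ other items meeting all the tests of $i$.

The rest is Bassalygo's bound (see [2]). We show by induction on $r\ge0$ that $P_r$ and $M<N$ imply $M\ge r(r+1)/2$. The case $r=0$ is trivial.

Let $r\ge1$. Since $M<N$, some item is never alone in a test. Choosing one other item from each of its tests shows, by $P_r$, that it lies in at least $r$ tests. Delete this item and its tests. The remaining design has property $P_{r-1}$ and fewer tests than items. Hence $M\ge r+r(r-1)/2$. ∎

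For large $N$ and $r=\lceil\sqrt{2N}\rceil$ this gives $M\ge N$, whereas (1) would give $O(\sqrt N\ln^2N)$. I do not determine the exact value of $\epsilon$ at which (1) ceases to hold.

### 3.2. The distance criteria

Inequality (2), with another base in place of $2$, also gives Theorems 2 and 3 of [6] with their exact constants.

Consider any design in which each item $i$ lies in a set $C_i$ of exactly $w$ tests. Put

$$\lambda=\max_{i\ne j}|C_i\cap C_j|,\qquad\mu=\max_i\frac1N\sum_{j=1}^N|C_i\cap C_j|.$$

In the notation of [6], $\lambda=w-d/2$ and $\mu=w-D/2$, where $d$ and $D$ are the minimum and average distance. The hypothesis $t\mu<w$ below is implicit in [6], where $w-t\mu$ is the deviation in Bernstein's inequality.

**Proposition 4.** *Suppose $t\mu<w$, and put*

$$K=\frac{3(w-t\mu)^2}{2(w+2t\mu)}.$$

*The cover decoder fails with probability at most $\epsilon$ in Model 1 if $\lambda L\le K$, and in Model 2 if $(\lambda-\mu)L\le K$.*

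*Proof.* Let $p$ be the probability that a fixed item $i$ is a false positive. It suffices to show $p\le e^{-L}$. If $\lambda=0$ then $p=0$. Otherwise put $x=w/(t\lambda)$ and $y=\mu/\lambda$, so that $x>y>0$.

For $u\ge1$, convexity gives $u^{a_{ij}/\lambda}\le1+(u-1)a_{ij}/\lambda$. So the mean of $u^{a_{ij}/\lambda}$ over $j$ is at most $1+(u-1)y$. Apply Markov's inequality as in (2), with base $u^{1/\lambda}$. In Model 1, independence gives

$$p\le u^{-xt}\prod_j\Big(1+\tfrac tN\big(u^{a_{ij}/\lambda}-1\big)\Big)\le\big(u^{-x}e^{(u-1)y}\big)^t.\tag{3}$$

In Model 2, Lemma 2 gives

$$p\le\big(u^{-x}(1+(u-1)y)\big)^t.\tag{4}$$

Put $J=x\ln(x/y)-x+y$. By Cauchy–Schwarz,

$$J=\int_y^x\frac{x-v}{v}\,dv\ \ge\ \frac{\big(\int_y^x(x-v)\,dv\big)^2}{\int_y^xv(x-v)\,dv}=\frac{3(x-y)^2}{2(x+2y)}=\frac K{t\lambda}.$$

In Model 1, take $u=x/y$ in (3). This gives $p\le e^{-tJ}\le e^{-K/\lambda}\le e^{-L}$.

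In Model 2, if $x>1$ then $t\lambda<w$ and $p=0$. Otherwise $y<x\le1$. Take $u=\frac{x(1-y)}{y(1-x)}$ in (4), or let $u\to\infty$ if $x=1$. This gives $p\le e^{-tH}$, where, with $0\ln0=0$,

$$H=x\ln\frac xy+(1-x)\ln\frac{1-x}{1-y}=\int_y^x\frac{x-v}{v(1-v)}\,dv\ \ge\ \frac J{1-y}\ \ge\ \frac K{t(\lambda-\mu)}.$$

Hence $p\le e^{-L}$. ∎

### 3.3. Computing one column at a time

The algebraic-geometry construction of [6], which requires $L=O(\sqrt t)$, has an extra feature: the tests of a single item can be computed in time polynomial in $M$. By Proposition 4, the Reed–Solomon design of [3, 5] already achieves this with bound (1), in both models.

Choose a prime $q\in[4t,8t]$. If $q>N$, test individually. Otherwise put $w=\lceil6L\log_qN\rceil$ and suppose $w\le q$. This holds for large $t$ when $L=O(\sqrt t)$, because $\log_qN\le L/\ln q$.

Number the items $0,\dots,N-1$. Let $f_i$ be the polynomial over $\mathbb F_q$ whose coefficients are the base-$q$ digits of $i$, with the units digit as constant term. Put item $i$ in the tests $(r,f_i(r))$ for $0\le r<w$. There are $qw$ tests, which satisfies (1).

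Counting roots gives $\lambda<\log_qN$. Items that differ only in their units digit share no test, so each test contains at most $\lceil N/q\rceil\le2N/q$ items. Thus $t\mu\le2tw/q\le w/2$, and $K\ge3w/16\ge\lambda L$. Proposition 4 now applies in both models.

## References

[1] W. H. Bay, J. Scarlett and E. Price, Optimal non-adaptive probabilistic group testing in general sparsity regimes, *Information and Inference* 11 (2022).

[2] A. G. D'yachkov and V. V. Rykov, Bounds on the length of disjunctive codes, *Problemy Peredachi Informatsii* 18 (1982).

[3] H. A. Inan, P. Kairouz, M. Wootters and A. Özgür, On the optimality of the Kautz–Singleton construction in probabilistic group testing, *IEEE Trans. Inform. Theory* 65 (2019); arXiv:1808.01457.

[4] H. A. Inan and A. Özgür, Strongly explicit and efficiently decodable probabilistic group testing, *Proc. IEEE ISIT* (2020).

[5] W. H. Kautz and R. C. Singleton, Nonrandom binary superimposed codes, *IEEE Trans. Inform. Theory* 10 (1964).

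[6] A. Mazumdar, Nonadaptive group testing with random set of defectives, *IEEE Trans. Inform. Theory* 62 (2016).

[7] E. Porat and A. Rothschild, Explicit nonadaptive combinatorial group testing schemes, *IEEE Trans. Inform. Theory* 57 (2011); arXiv:0712.3876.

[8] R. Raz, O. Reingold and S. Vadhan, Extracting all the randomness and reducing the error in Trevisan's extractors, *J. Comput. System Sci.* 65 (2002).

[9] T.-K. Tran and J. Scarlett, Improved constants in the Kautz–Singleton construction for probabilistic group testing, arXiv:2611.25468 (2026).
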